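\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{On Algebraic Relations Among the Kashaev Invariants of the Figure-Eight Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Andr\'e--Oort type for the values at roots of unity of
\[
J(q)=\sum_{n\ge0}(q;q)_n\,(q^{-1};q^{-1})_n ,
\]
the Kashaev invariant of the figure-eight knot. If these values at
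$\zeta_1,\dots,\zeta_r$ satisfy a given nonzero polynomial equation, then some
$\zeta_i$ or some $\zeta_i\zeta_j^{\pm1}$ with $i\ne j$ has bounded order. This
determines the Zariski closure of any set of $r$-tuples of values when
$r\le3$, and for every $r$ when the orders have no prime factor up to~$r$.
It also shows that no nontrivial polynomial identity among
$q,J(q),J(q^2),\dots$ holds at infinitely many roots of unity.
\end{abstract}

\section{Introduction and Motivation}

We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ and $e(x)=e^{2\pi ix}$. The
denominator of a rational number $x$ is $\den x$, and $\|x\|$ is the distance
from $x$ to the nearest integer.

Sums of products of the symbols $(q;q)_n$ terminate at roots of unity, and
their values there often satisfy unexpected identities. Our aim is to decide
how many such identities there can be in the first case not governed by a
classical modular form. We study all equations
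\[
P\bigl(J(\zeta_1),\dots,J(\zeta_r)\bigr)=0,
\qquad J(q)=\sum_{n\ge0}(q;q)_n\,(q^{-1};q^{-1})_n,
\]
in which $P$ is a polynomial and the roots of unity $\zeta_i$ vary
independently.

\subsection{Interval Orders and the Trefoil}

Let $F(q)=\sum_{n\ge0}(q;q)_n$. The coefficients of $F(1-x)$ are the Fishburn
numbers, which count interval orders, and $F(\zeta)$ is, up to a power of
$\zeta$, the Kashaev invariant of the trefoil. Andrews and
Jel\'\i nek~\cite{AJ} proved several identities for refined generating
functions of interval orders. One of them specializes to
\begin{equation}\label{eq-aj}
F(q^{-1})=\sum_{n\ge0}q^{n+1}(q;q)_n^2 ,
\end{equation}
which holds at every root of unity. Many identities of this kind are now
known; see Lovejoy~\cite{Lo} and Dousse and Lovejoy~\cite{DL}.

There are also relations between the values of $F$ at different points.
Zagier~\cite{Z1} showed that $F(\zeta)$ is the radial limit of
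$-\frac12\sum_{n\ge1}n\bigl(\frac{12}n\bigr)q^{(n^2-1)/24}$, a half-derivative
of the Dedekind eta function. No exponent in this series is congruent to $3$
modulo $5$. Hence, with $\xi=e(1/5)$,
\begin{equation}\label{eq-five}
\sum_{j=0}^4\xi^{-3j}F(\xi^j\zeta)=0
\end{equation}
for every root of unity $\zeta$. The same gap in the exponents underlies a
congruence of Andrews and Sellers~\cite{AS} for the Fishburn numbers.

\subsection{The Figure-Eight Knot}

The series $J$ differs from the right-hand side of \eqref{eq-aj} only in the
coefficients of the squares:
\[
J(q)=\sum_{n\ge0}(-1)^nq^{-n(n+1)/2}(q;q)_n^2 .
\]
Its values are the Kashaev invariants of the figure-eight knot~\cite{Ka}, the
simplest hyperbolic knot. They are positive algebraic integers, with
$J(\zeta)=J(\zeta^{-1})$, and Galois conjugation sends $J(\zeta)$ to
$J(\zeta^m)$. The sequence $J(e(1/N))$ grows exponentially, so it has no
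description like Zagier's. The size and distribution of the values were
studied by Zagier~\cite{Z2}, by Bettin and Drappeau~\cite{BD}, and by
Aistleitner and Borda~\cite{AB}. We know of no earlier result on general
algebraic relations among them.

Our model is the theory of singular moduli. Andr\'e~\cite{An} determined the
plane curves containing infinitely many pairs of singular moduli, and
Pila~\cite{Pi} treated all dimensions. We borrow from Andr\'e the idea of
passing to a Galois conjugate that lies near a cusp. In our setting the size of
$J(e(x))$ depends on the whole continued fraction of $x$. We therefore need one
conjugate for which $r$ continued fractions are controlled from beginning to
end.

\section{The Results}

Put $R(r)=1$ for $r\le3$. For $r\ge4$, let $R(r)$ be the product of the primes
not exceeding~$r$. Our main result is the following.

\begin{theorem}\label{thm-main}
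Let $P\in\C[Y_1,\dots,Y_r]$ be nonzero, and let $R=R(r)$. There is a constant
$C$ such that every solution of
\[
P\bigl(J(\zeta_1),\dots,J(\zeta_r)\bigr)=0
\]
in roots of unity has at least one of the following properties:
\begin{enumerate}
\item[(a)] some $\zeta_i$ has order at most $C$;
\item[(b)] $\zeta_i^R=\zeta_j^{R}$ or $\zeta_i^R=\zeta_j^{-R}$ for some $i\ne j$.
\end{enumerate}
\end{theorem}

The orders of the $\zeta_i$ need not be comparable, and the exponent in (b)
does not depend on~$P$. The first consequence is an analogue of the theorems of
Andr\'e and Pila.

\begin{corollary}\label{cor-ao}
Let $\Sigma$ be a set of $r$-tuples of roots of unity. Suppose that $r\le3$, or
that no order occurring in $\Sigma$ has a prime factor up to $r$. Then every
irreducible component of the Zariski closure of
\[
\bigl\{(J(\zeta_1),\dots,J(\zeta_r)):(\zeta_1,\dots,\zeta_r)\in\Sigma\bigr\}
\]
is defined by equations of the forms $Y_i=Y_j$ and $Y_i=\text{constant}$.
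\end{corollary}

In particular, an irreducible plane curve with infinitely many points
$(J(\zeta),J(\zeta'))$ is the diagonal or a line parallel to an axis.

\begin{corollary}\label{cor-field}
Only finitely many pairs with $\zeta'\ne\zeta^{\pm1}$ satisfy
$J(\zeta)=J(\zeta')$. For all but finitely many $\zeta$, we have
$\Q(J(\zeta))=\Q(\zeta+\zeta^{-1})$.
\end{corollary}

For identities in one variable, we can allow coefficients depending on~$q$.

\begin{theorem}\label{thm-one}
For nonzero $P\in\C[X,Y_1,\dots,Y_r]$, only finitely many roots of unity
satisfy $P(\zeta,J(\zeta),J(\zeta^2),\dots,J(\zeta^r))=0$. The expansions of
$J(q),J(q^2),\dots$ in powers of $q-1$ are algebraically independent over
$\C(q)$.
\end{theorem}

The plan of the proof is as follows. We first express $\log J(e(x))$ through
the partial quotients of $x$. Next we show, using the discriminant function
$\Delta$, that the contributions of one cusp to $r$ such expressions vary
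independently with the cusp. We then construct a Galois conjugate at which the
monomials of $P$ have very different sizes, so that they cannot cancel.

\subsection{The Size of $J$}

For rational $x$, let $S(x)$ be the sum of the partial quotients of its
fractional part. Then $S(-x)=S(x)\le\den x$. For real $y$ and rational
$t\ne y$, define the \emph{quality} of the approximation $t$ by
\[
Q(y,t)=\frac1{(\den t)^2\,|y-t|}.
\]
If $Q(y,t)>2$, then $t$ is a convergent of $y$. The quality of a convergent
differs by at most $2$ from the next partial quotient. It follows that if $y$
is rational, $B\ge2$, and $\mathcal T$ is a set of at most $r$ rationals
containing every $t$ with $Q(y,t)>B$, then
\begin{equation}\label{eq-S}
S(y)=\sum_{t\in\mathcal T}Q(y,t)+O_r\bigl(B\log(2\den y)\bigr).
\end{equation}

Let $\Cl(\theta)=\sum_{\ell\ge1}\sin(\ell\theta)/\ell^2$ and
$\mu=\Cl(\pi/3)/\pi$, so that $2\pi\mu$ is the volume of the knot complement.
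The next estimate is known in sharper form from~\cite{AB}, which builds
on~\cite{BD}. We include a proof of the version that we use.

\begin{lemma}\label{lem-size}
If $\den x=N\ge2$, then $\log J(e(x))=\mu S(x)+O(\log^2N)$.
\end{lemma}

\begin{proof}
Assume $0<x<1$. We have $J(e(x))=\sum_{n<N}P_n^2$, where
$P_n=\prod_{j=1}^n|2\sin\pi jx|$. Use
\[
\log|2\sin\pi z|=-\sum_{k<N}\frac{\cos2\pi kz}k+O\Bigl(\frac1{N\|z\|}\Bigr)
\]
with $z=jx$, and sum over $j\le n$. If $\theta_k=kx-p$, with $p$ a nearest
integer to $kx$, this gives
\[
\log P_n=-\sum_{k<N}\frac{\sin((2n+1)\pi\theta_k)}{2\pi k\theta_k}+O(\log N).
\]
Group the terms by the value of $t=p/k$. With $v=\den t$ and
$\varepsilon=v|x-t|$, the group belonging to $t$ is
\[
-\frac{Q(x,t)}{2\pi}\sum_\ell\frac{\sin((2n+1)\pi\ell\varepsilon)}{\ell^2},
\]
where $\ell$ runs up to $\min(N/v,1/(2\varepsilon))$. Since
$\varepsilon\ge1/N$, extending this sum to infinity changes the group by
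$O(1)$. In a dyadic range of denominators, $O(1/\theta)$ fractions have quality
at least $\theta$, for $\theta\le2$. Hence the groups of quality at most $2$
contribute $O(\log^2N)$ in total.

Let $x=[0;a_1,\dots,a_L]$, with convergents $p_i/q_i$ and
$\varepsilon_i=q_ix-p_i$. We have shown that
\[
\log P_n=-\frac1{2\pi}\sum_{i<L}a_{i+1}\Cl\bigl((2n+1)\pi|\varepsilon_i|\bigr)
+O(\log^2N).
\]
The minimum of $\Cl$ is $\Cl(5\pi/3)=-\pi\mu$, which gives the upper bound.

For the lower bound, take $n=\sum_{j<L}b_jq_j$ with
$b_j=\lfloor5a_{j+1}/6\rfloor$. Since $b_j<a_{j+1}$, we have $n<N$, as well as
$\sum_{j<i}b_jq_j<q_i$ and $\sum_{j>i}b_j|\varepsilon_j|\le|\varepsilon_i|$.
Also $q_j\varepsilon_i\equiv q_i\varepsilon_j\pmod1$. Therefore
$(n+\frac12)|\varepsilon_i|\equiv\frac56+O(1/a_{i+1})\pmod1$ for each $i$, and
each term is within $O(1)$ of its maximum.
\end{proof}

\subsection{The Weights of a Cusp}

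Let $k_1,\dots,k_r$ and $M$ be positive integers, and let
$c_1,\dots,c_r\in\frac1M\Z$. Put $g_i(z)=k_iz+c_i$ and $K=M^2k_1\cdots k_r$.
For rational $t$, define
\[
\omega_i(t)=\frac{(\den t)^2}{k_i\,(\den g_i(t))^2},
\qquad\text{so that}\qquad
Q(g_i(y),g_i(t))=\omega_i(t)\,Q(y,t).
\]
If $t=p/v$ in lowest terms, then $\omega_i(t)=A^2/(M^2k_i)$, where
$A=\gcd(Mk_ip+Mc_iv,Mv)$ divides $M^2k_i$. Thus $\omega_i(t)$ lies in
$\frac1K\Z\cap[1/K,K]$ and depends only on $(p,v)$ modulo $K$.

\begin{lemma}\label{lem-cusp}
If the functions $\omega_1,\dots,\omega_r$ are linearly dependent over $\Q$,
then $k_i=k_j$ and $R(r)(c_i-c_j)\in\Z$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that $\sum w_i\omega_i=0$ with integers $w_i$, not all zero. The
function $f(z)=\prod_i\Delta(g_i(z))^{w_i}$ is modular of weight $12\sum w_i$
for $\Gamma(K)$, and has no zeros or poles in the upper half-plane.

Let $\gamma\in\mathrm{SL}_2(\Z)$ send $\infty$ to $t$. Up to an element of
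$\mathrm{SL}_2(\Z)$ on the left, $g_i\gamma$ is an upper-triangular matrix with
diagonal entries $A$ and $M^2k_i/A$. So the order of $f$ at $t$, measured in
powers of $e(z)$, is $\sum w_i\omega_i(t)=0$. Every cusp of $\Gamma(K)$ has a
finite representative. By the valence formula, $\sum w_i=0$ and $f$ is
constant. Its logarithmic derivative gives
\begin{equation}\label{eq-eta}
\sum_iw_ik_i\sum_{n\ge1}\sigma(n)\,e(nk_iz+nc_i)=0,
\end{equation}
where $\sigma(n)$ is the sum of the divisors of $n$.

Discard the indices with $w_i=0$. Let $k$ be the least remaining $k_i$, and let
$I=\{i:k_i=k\}$. The coefficient of $e(kz)$ shows that
$\sum_{i\in I}w_ie(c_i)=0$. By Mann's theorem~\cite{Ma}, in a minimal vanishing
sum of $n$ roots of unity with rational coefficients, the order of the ratio of
any two divides the product of the primes up to $n$. This proves the lemma for
$r\ge4$.

Now let $r\le3$, and suppose that the pairs $(k_i,c_i\bmod1)$ are distinct. If
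$I$ contains all the remaining indices, then \eqref{eq-eta} gives
$\sum w_ie(nc_i)=0$ for all $n\ge1$, which is impossible. Otherwise we may
assume that $I=\{1,2\}$, $e(c_2)=-e(c_1)$ and $w_2=w_1$. The coefficient of
$e(2kz)$ then forces $k_3=2k$ and $|w_3|=3|w_1|$. This contradicts
$\sum w_i=0$.
\end{proof}

\subsection{Choosing a Galois Conjugate}

Call $x\in\Q^r$ \emph{separated} if $R(r)(x_i\pm x_j)\notin\Z$ for all $i\ne j$
and both signs. Any subtuple of a separated tuple is separated. In this
subsection all data vary along a sequence, whose index we suppress. For a
vector $h$, we write $|h|=\max|h_i|$.

\begin{proposition}\label{pro-key}
Fix $r$, $D$ and $\alpha>0$. Consider a sequence of data $(N,x,M,m_0)$ with
$N\to\infty$, in which $x\in\Q^r$ is separated,
$N^\alpha\le\den x_i\le N$ for all $i$, $M=N^{o(1)}$ is a positive integer, and
$m_0$ is coprime to $M$. Then there are $\beta>0$ and a subsequence along which
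we can find $m\equiv m_0\pmod M$, coprime to all $\den x_i$, such that
\[
\Bigl|\sum_{i=1}^rw_iS(mx_i)\Bigr|\ge N^\beta
\qquad\text{for all }w\in\Z^r\text{ with }0<|w|\le D.
\]
\end{proposition}

\begin{proof}
We find a line along which the conjugates accumulate, and choose a point on it
with suitable continued fractions. We then show that some conjugate near this
point has no further large partial quotients.

\medskip\noindent\emph{Step 1: the line.}
This step is an elementary instance of the factorization method of Green and
Tao~\cite{GT}. Define the \emph{complexity} of $h\in\Z^r$ as
$\max(|h|,\den(h\cdot x))$. Choose $h_1,\dots,h_r$ successively, each of least
complexity outside the span of its predecessors. After passing to a
subsequence, there are $d$ and a fixed $\lambda>0$ such that $h_1,\dots,h_d$
have complexity $N^{o(1)}$ and the others have complexity at least $N^\lambda$.
Let $H$ be the set of integer vectors in the rational span of $h_1,\dots,h_d$.
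Then
\begin{equation}\label{eq-gap}
h\notin H\text{ and }|h|<N^\lambda
\quad\Longrightarrow\quad\den(h\cdot x)\ge N^\lambda .
\end{equation}

By Cramer's rule, the numbers $h\cdot x$ with $h\in H$ have a common
denominator of size $N^{o(1)}$. In particular, $H$ contains none of the
coordinate vectors $e_i$. Replace $M$ by a multiple of size $N^{o(1)}$ that is
divisible by this common denominator, and lift $m_0$ to a unit modulo the
new~$M$. Since $H$ is a direct summand of $\Z^r$, there is
$c\in\frac1M\Z^r$ with
\begin{equation}\label{eq-c}
h\cdot c\equiv m_0\,h\cdot x\pmod1\qquad\text{for all }h\in H .
\end{equation}

The orthogonal complement of $H$ is spanned by integer vectors of size
$N^{o(1)}$. A suitable combination with bounded coefficients gives
$k\in\Z^r$, orthogonal to $H$ and of size $N^{o(1)}$, that is not orthogonal to
any of the vectors $e_i$ or $e_i\pm e_j$ lying outside $H$. Changing the signs
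of some $x_i$ affects neither the hypotheses nor the conclusion, so we may
assume that all $k_i>0$.

If $k_i=k_j$ with $i\ne j$, then $e_i-e_j\in H$. By \eqref{eq-c}, the numbers
$c_i-c_j$ and $x_i-x_j$ then have the same denominator. As $x$ is separated,
Lemma~\ref{lem-cusp} shows that the functions $\omega_i$ attached to
$g_i(z)=k_iz+c_i$ are linearly independent. Hence there are $r$ classes
$(p_l,v_l)$ modulo $K=N^{o(1)}$ at which their values form a nonsingular
matrix.

\medskip\noindent\emph{Step 2: the point.}
Fix $\delta>0$ with $30r^3\delta<\min(\lambda,\alpha)$, and put
\[
B=N^{\delta/2},\qquad\rho=N^{-3r^2\delta},\qquad
V_0=\rho^{-1/2}B^{-1/4},\qquad V_1=N^{4r^3\delta}.
\]
Let
\[
\tau=[0;\mathbf b_1,A_1,\mathbf b_2,A_2,\dots,\mathbf b_r,A_r,1,1,1,\dots],
\qquad A_l=\lfloor N^{l\delta}\rfloor .
\]
Here each $\mathbf b_l$ is a block of partial quotients, chosen so that the
convergent $t_l$ ending with $\mathbf b_l$ lies in the class $(p_l,v_l)$.

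To find such a block, note that appending the continued fraction of $u/v>1$
produces a convergent whose numerator and denominator are a fixed unimodular
transform of $(u,v)$. Every primitive class modulo $K$ contains a coprime pair
with $1\le v<u\le3K^2$. So we may take $u=N^{o(1)}$.

It follows that $Q(\tau,t_l)=A_l+O(1)$, that
$A_l\den t_l\le N^{r^2\delta+o(1)}$, and that every other rational has quality
at most $N^{o(1)}$ for $\tau$. Put $y_i=g_i(\tau)$. Then every rational other
than the $g_i(t_l)$ has quality at most $N^{o(1)}$ for $y_i$.

If $|z-y_i|\le\rho$, then $1/Q(z,t)$ differs from $1/Q(y_i,t)$ by at most
$\rho(\den t)^2$. For large $N$, this gives
\begin{align}
Q(z,g_i(t_l))&=\omega_i(t_l)\,Q(\tau,t_l)+O(1),\label{eq-want}\\
Q(z,t)&\le B\quad\text{for all other $t$ with }\den t\le V_0.\label{eq-small}
\end{align}

Let $T$ be the least common multiple of $M$ and the $\den x_i$, so that
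$T\le N^{r+1}$. Call a unit $m$ modulo $T$ \emph{bad} if $Q(mx_i,t)>B$ for some
$i$ and some $t\ne mx_i$ with $\den t>V_0$. In Steps 3 and 4 we find a unit
$m\equiv m_0\pmod M$ that is not bad and satisfies $\|mx_i-y_i\|\le\rho$ for
all~$i$.

Such an $m$ proves the proposition. Indeed, \eqref{eq-S}, \eqref{eq-want} and
\eqref{eq-small} give
\[
\sum_iw_iS(mx_i)=\sum_{l=1}^rs_l\,Q(\tau,t_l)+O(B\log N),
\qquad s_l=\sum_iw_i\omega_i(t_l).
\]
The $s_l$ lie in $\frac1K\Z$, are $O(K)$, and are not all zero. The last nonzero
term therefore dominates, and the sum has absolute value at least
$N^{\delta-o(1)}$.

\medskip\noindent\emph{Step 3: there are many conjugates near the point.}
Fix a smooth function $\psi\ge0$, supported in $[-1,1]$, with
$\hat\psi\ge0$ and $\hat\psi(0)=1$. Define
\[
W(m)=\prod_{i=1}^r\sum_{j\in\Z}\frac1\rho\,
\psi\Bigl(\frac{mx_i-y_i+j}\rho\Bigr)
=\sum_{h\in\Z^r}W_h\,e\bigl(h\cdot(mx-y)\bigr),
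\]
where $W_h=\prod_i\hat\psi(\rho h_i)\ge0$. The weight $W(m)$ vanishes unless
$\|mx_i-y_i\|\le\rho$ for all $i$. We have $\sum_hW_h\ll\rho^{-r}$. The terms
with $|h|>H_0=\rho^{-1}B^{1/8}$ contribute less than any fixed power of $1/N$,
and we call such errors negligible. Put $W_*=\sum_{h\in H}W_h\ge1$.

Let $\E$ denote the average over all residues $m$ modulo $T$, and $\E^*$ the
average over the units. For nonnegative functions, $\E^*\le N^{o(1)}\E$. By
\eqref{eq-gap},
\begin{equation}\label{eq-upper}
\E[W]\ll W_* .
\end{equation}

If $m\equiv m_0\pmod M$ and $h\in H$, then $e(h\cdot(mx-y))=1$, by
\eqref{eq-c} and $h\cdot k=0$. For the other $h$ with $|h|\le H_0$, we detect
the congruence with additive characters modulo $M$. By \eqref{eq-gap}, the
resulting averages of $e(m\theta)$ have $\den\theta\ge N^\lambda/M$. They are
normalized Ramanujan sums, of absolute value at most $1/\varphi(\den\theta)$.
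Therefore
\begin{equation}\label{eq-lower}
\E^*\bigl[W\,\mathbf1_{m\equiv m_0}\bigr]
=\frac{W_*}{\varphi(M)}+O\bigl(\rho^{-r}N^{-\lambda+o(1)}\bigr)
\ge W_*N^{-o(1)} .
\end{equation}

\medskip\noindent\emph{Step 4: few of them are bad.}
We show that
\begin{equation}\label{eq-bad}
\E^*\bigl[W\,\mathbf1_{m\text{ bad}}\bigr]\le W_*N^{o(1)}B^{-3/8}.
\end{equation}
Together with \eqref{eq-lower}, this gives the required $m$.

For $L\ge1$, a multiple of a Fej\'er kernel provides a nonnegative
trigonometric polynomial
\[
\Phi_L(z)=\sum_{|\ell|\le L}a_\ell\,e(\ell z),\qquad a_\ell\ll1/L,
\]
that is at least $1$ when $\|z\|\le1/L$. Fix $i$ and write $x_i=a/n$ in lowest
terms. Suppose that $Q(mx_i,t)>B$, where $t=p/v$ in lowest terms and $v>V_0$.
We distinguish three ranges of $v$. The first two are divided into $O(\log N)$
intervals $V<v\le2V$.

\smallskip\noindent\emph{The range $V_0\le V\le V_1$.}
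Put $L=V^2B$, so that $|mx_i-t|\le1/L$. If $W(m)\ne0$, then $t$ lies within
$\rho+1/L$ of $y_i$ modulo $1$. The fractions under consideration are at least
$1/(4V^2)$ apart, so there are $O(V^2\rho+1)$ choices of $t$ modulo $1$.

For each choice we bound $\E[W\,\Phi_L(mx_i-t)]$. A term with $|h|\le H_0$
contributes to $\E[W\,e(\ell mx_i)]$ only if $(h+\ell e_i)\cdot x\in\Z$. Since
$H_0+L<N^\lambda$, this forces $h+\ell e_i\in H$. Then $\ell k_i=-h\cdot k$,
and so $|\ell|\le H_0N^{o(1)}$. For these $\ell$ we use
$|\E[W\,e(\ell mx_i)]|\le\E[W]$ and \eqref{eq-upper}. The other $\ell$ are
negligible. The contribution of the interval is at most
\[
W_*N^{o(1)}\,\frac{H_0\,(V^2\rho+1)}{V^2B}\le W_*N^{o(1)}B^{-3/8}.
\]

\smallskip\noindent\emph{The range $V_1\le V\le n/V_1$.}
Put $L=VB$, so that $\|vmx_i\|\le1/L$. We bound
$\sum_{V<v\le2V}\E[W\,\Phi_L(vmx_i)]$. The terms with $\ell=0$ give
$O(W_*/B)$. For $\ell\ne0$ and a given $h$, the average of
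$e(m(h\cdot x+\ell vx_i))$ vanishes unless $\ell v$ lies in one residue class
modulo $n$. Since $0<|\ell v|\le2V^2B$, the divisor bound shows that at most
$N^{o(1)}(V^2B/n+1)$ pairs $(\ell,v)$ qualify. Their total contribution is at
most
\[
N^{o(1)}\rho^{-r}\Bigl(\frac Vn+\frac1{VB}\Bigr)
\le\frac{N^{o(1)}\rho^{-r}}{V_1}\le N^{-\delta+o(1)} .
\]

\smallskip\noindent\emph{The range $v>n/V_1$.}
Let $u=|vma-pn|$. Then $1\le u<n/(vB)<V_1$. With bars denoting inverses modulo
$n$, we have $u\bar a\bar m\equiv\pm v\pmod n$. Hence
$\|u\bar a\bar m/n\|\le v/n<1/(uB)$, and it suffices to bound
\[
\sum_{u<V_1}\E^*\bigl[W\,\Phi_{uB}(u\bar a\bar m/n)\bigr].
\]
The terms with $\ell=0$ give at most $W_*N^{o(1)}/B$. For $\ell\ne0$, the
average $\E^*[e(m\,h\cdot x+\ell u\bar a\bar m/n)]$ is a Kloosterman sum modulo
$T$, divided by $\varphi(T)$. The Weil--Estermann bound~\cite{Es} for the
Kloosterman sum with parameters $b,b'$ is
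$T^{1/2+o(1)}\gcd(b,b',T)^{1/2}$. Here $\gcd(b',T)\le|\ell u|\,T/n$, so the
average is at most $N^{o(1)}(V_1^2B/n)^{1/2}$ in absolute value. Summing over
$h$, $\ell$ and $u$ gives at most
\[
N^{o(1)}\rho^{-r}V_1^2B^{1/2}n^{-1/2}\le N^{-\delta},
\]
because $n\ge N^\alpha$ and $30r^3\delta<\alpha$.

\smallskip
As $W_*\ge1$ and $N^{-\delta}=B^{-2}$, the three ranges together
prove~\eqref{eq-bad}.
\end{proof}

\subsection{Proofs of the Theorems and Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The values of $J$ are algebraic. Expand the coefficients of $P$ in a basis of
$\C$ over $\overline\Q$, and take the product of the Galois conjugates of one
nonzero component. This reduces the theorem to $P\in\Z[Y_1,\dots,Y_r]$. Let $D$
be its degree.

If the theorem fails, there is a sequence of solutions $\zeta_i=e(x_i)$ in
which $x$ is separated and every $N_i=\den x_i$ tends to infinity. By Galois
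conjugation,
\begin{equation}\label{eq-conj}
P\bigl(J(e(mx_1)),\dots,J(e(mx_r))\bigr)=0
\end{equation}
for every $m$ coprime to all the $N_i$.

Pass to a subsequence along which each ratio $\log N_i/\log N_j$ converges in
$[0,\infty]$. Put $i$ and $j$ in the same group if the limit is finite and
nonzero. Apply Proposition~\ref{pro-key} to the groups in increasing order of
size. For a given group, let $N$ be its largest denominator. Let $M=N^{o(1)}$
be the product of the denominators in the earlier groups, and let $m_0$ be the
integer found for those groups. The congruence $m\equiv m_0\pmod M$ preserves
all earlier choices. Let $m$ be the integer found for the last group.

Take $w\in\Z^r$ with $0<|w|\le D$, and consider the last group on which $w$ is
nonzero. This group contributes at least $N^\beta$ in absolute value to
$\sum w_iS(mx_i)$, while the earlier groups contribute at most $N^{o(1)}$. By
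Lemma~\ref{lem-size},
\[
\Bigl|\sum_iw_i\log J(e(mx_i))\Bigr|\to\infty .
\]
So the ratio of any two distinct monomials in \eqref{eq-conj} is arbitrarily
large or arbitrarily small. The largest term eventually exceeds the sum of the
others in absolute value, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ao}]
Let $Z$ be a component. Choose a maximal set $I$ of coordinates that are
nonconstant and pairwise distinct as functions on $Z$. It suffices to show that
they are algebraically independent on $Z$.

Suppose that they satisfy a relation. Under either hypothesis on $\Sigma$,
alternative (b) of Theorem~\ref{thm-main} reduces to
$\zeta_i=\zeta_j^{\pm1}$. So each of our points on $Z$ satisfies one of
finitely many equations $Y_i=Y_j$ or $Y_i=\text{constant}$, with $i,j\in I$.
These points are dense in the irreducible variety $Z$, so one of the equations
holds on all of $Z$. This contradicts the choice of $I$.
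\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-field}]
Apply Theorem~\ref{thm-main} to $Y_1-Y_2$. If $\zeta$ has order $N$, then
$J(\zeta)\ge|(\zeta;\zeta)_{N-1}|^2=N^2$. So when one root in a solution has
bounded order, so does the other. This proves the first claim. For large $N$,
it shows that $J(\zeta)$ has exactly $\varphi(N)/2$ distinct conjugates, which
proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
As before, we may assume that $P$ has integer coefficients. Suppose that there
are solutions $e(x)$ of arbitrarily large order $N$. For large $N$, the tuple
$(x,2x,\dots,rx)$ is separated. Proposition~\ref{pro-key} and
Lemma~\ref{lem-size} give a conjugate at which one monomial in the $Y_i$
exceeds all the others by a factor of at least $\exp(N^{\beta/2})$.

Its coefficient is a fixed nonzero polynomial evaluated at a root of unity of
order $N$. By Baker's theorem~\cite{Ba}, a root of unity of order $N\ge2$ that
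differs from a fixed algebraic number is at distance at least $N^{-O(1)}$ from
it. The coefficient is therefore at least $N^{-O(1)}$ in absolute value, while
all coefficients are $O(1)$. This is a contradiction.

Finally, the $J(q^k)$ belong to the ring $\varprojlim\Z[q]/((q;q)_n)$.
Habiro~\cite{Ha} proved that expansion at $q=1$ is injective on this ring. A
relation among the expansions may be taken to have coefficients in $\Z[q]$, so
it would hold at every root of unity.
\end{proof}

\section{A Generalization}

The proof of Theorem~\ref{thm-main} uses only Galois conjugation and a weak
form of Lemma~\ref{lem-size}. It therefore gives the following.

\begin{theorem}\label{thm-gen}
Let $f_1,\dots,f_r$ be functions on the roots of unity such that
$f_i(\zeta)\in\Q(\zeta)$ and $f_i(\sigma\zeta)=\sigma f_i(\zeta)$ for every
Galois automorphism $\sigma$. Suppose that there are $\nu>0$ and positive
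integers $s_i$ such that, for every $\varepsilon>0$,
\[
\log|f_i(e(x))|=s_i\nu\,S(x)+O_\varepsilon\bigl((\den x)^\varepsilon\bigr).
\]
Then the conclusion of Theorem~\ref{thm-main} holds for every equation
$P(f_1(\zeta_1),\dots,f_r(\zeta_r))=0$ with $P\ne0$.
\end{theorem}

The only change is to apply Proposition~\ref{pro-key} to the vectors
$(s_iw_i)$. By the proof of Lemma~\ref{lem-size}, the theorem applies with
$\nu=\mu$ to the series
\[
f_i(q)=\sum_{n\ge0}(q;q)_n^{s_i}\,(q^{-1};q^{-1})_n^{s_i}.
\]

\section{Open Problems}

For $r\ge4$, we have not reduced alternative (b) of Theorem~\ref{thm-main} to
$\zeta_i=\zeta_j^{\pm1}$. Our method cannot do so, because the product
$\Delta(z)\Delta(z+\frac12)\Delta(4z)\Delta(2z)^{-3}$ is constant. The
corresponding combination of the functions $\omega_i$ vanishes, and so the main
terms of $\log J$ cancel in
\[
J(\zeta)\,J(-\zeta)\,J(\zeta^4)\,J(\zeta^2)^{-3}.
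\]
For the trefoil, \eqref{eq-five} shows that roots differing by a root of unity
of small order can satisfy a genuine relation. We expect that this does not
happen for~$J$.

\begin{conjecture}
Corollary~\ref{cor-ao} holds for every $r$ and every set $\Sigma$.
\end{conjecture}

For other hyperbolic knots, the sums defining the Kashaev invariant need not be
positive, and cancellation stands in the way of a lower bound like that of
Lemma~\ref{lem-size}.

\begin{problem}
Does Theorem~\ref{thm-main} hold for the Kashaev invariant of every hyperbolic
knot?
\end{problem}

\end{document}
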